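# SEVEN VALUES IN CICHOŃ'S DIAGRAM FROM POINTWISE BOUNDS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Mejía's theorem that a ccc poset can split Cichoń's diagram into seven values, with $\mathfrak a=\mathfrak b$ and with both $\mathfrak d$ and $\mathfrak c$ allowed to be singular. One lemma, about functions that are bounded everywhere on an arbitrary index set, replaces the preservation theories for unbounded reals and for mad families. One $\Delta$-system argument replaces the theory of good posets.

## 1. INTRODUCTION

**Background.** Blass and Shelah [BS89] introduced two-dimensional arrays of FS (finite support) iterations, and Brendle and Fischer [BF11] showed how to preserve a mad family along them. With a three-dimensional array, Fischer, Friedman, Mejía and Montoya [FFMM18] obtained seven different values in Cichoń's diagram. Mejía [Mej19, Thm. 4.3] then indexed the rows by a power set and forced
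$$\mathrm{add}(\mathcal N)<\mathrm{cov}(\mathcal N)<\mathfrak b=\mathfrak a<\mathrm{non}(\mathcal M)=\mathrm{cov}(\mathcal M)<\mathfrak d<\mathrm{non}(\mathcal N)=\mathfrak c,$$
where the last two values may be singular.

His proof rests on three preservation theories:

1. the theory of good posets [JS90, Bre91, Kam89], for the null ideal;
2. the preservation of reals unbounded over a submodel, which uses absoluteness for Suslin posets, for $\mathfrak d$;
3. the theory of [BF11], extended by uniform goodness and Fréchet-linkedness, for $\mathfrak a$.

Later constructions, such as [BCM21], separate further cardinals but keep good posets and matrix preservation as ingredients.

**Objective.** We prove Mejía's theorem in full (Theorem 4.1) without any of these theories. Besides basic forcing, we use only the three classical facts listed at the end of this section.

**Methods.** We work with a single FS iteration. Each set $A$ of initial coordinates determines a submodel $V^A_\alpha$ of the $\alpha$-th extension $V_\alpha$. The main point is Lemma 3.1:

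> If a function $g\colon I\to\omega$ in $V_\alpha$ is bounded at every point by a function in the final submodel $V^A_\pi$, then it is so bounded by a function in $V^A_\alpha$.

Since no exceptional points are allowed, the bound can be computed separately at each $i\in I$. We therefore need no decreasing sequences of conditions and no coding by reals, and $I$ may be uncountable. The case $I=\omega$ makes $\mathfrak d$ large, and the case $I=\omega\times[l]^{<\omega}$ makes $\mathfrak a$ small. For the null ideal, we append different digits to the Cohen stems of a $\Delta$-system and count how many of the resulting conditions have a common extension.

The design of the forcing comes from [Mej19]: the submodels $V^A_\alpha$, the partial Hechler reals and the full eventually different reals. We present it with supports, in the spirit of the memories of [She00] and the histories of [GKMS21]. Lemma 2.1 is Miller's compactness argument [Mil81], and Lemma 2.4 is the usual completeness argument for matrices [BS89, BF11]. The closest predecessors of Lemma 3.1 are [BF11, Lemmas 11 and 12] and [Mej19, Thms. 3.15, 3.28 and 3.32]. The almost disjoint family is Hechler's [Hec72], added one set at a time, and the function that tests its maximality recasts the property $(\star)$ of [BF11]. Lemma 3.4 combines Kelley's intersection numbers [Kel59, Kam89] with a type of $\Delta$-system argument used in [She00, GMS16]. Our contribution is the pointwise lemma and the resulting short proof.

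**Structure of the paper.** Section 2 describes the iterations, Section 3 proves the two preservation lemmas, and Section 4 proves the theorem. Section 5, which is independent of the rest, gives a direct proof of the other main application of [Mej19].

**Some notation.** Posets are preorders, and $q\le p$ means that $q$ is stronger. For functions into $\omega$, $g\le h$ means $g(i)\le h(i)$ for *all* $i$; we then say that $h$ *bounds* $g$. We write $c\in^*\psi$ if $c(n)\in\psi(n)$ for all but finitely many $n$. Lebesgue measure on $2^\omega$ is denoted by $\mathrm{Lb}$.

The poset $\mathbb E$ consists of the pairs $(s,F)$ with $s\in\omega^{<\omega}$ and $F\in[\omega^\omega]^{<\omega}$. We put $(t,F')\le(s,F)$ iff $s\subseteq t$, $F\subseteq F'$, and $t(i)\ne f(i)$ for all $f\in F$ and $|s|\le i<|t|$. Hechler forcing $\mathbb D$ consists of the pairs $(s,f)\in\omega^{<\omega}\times\omega^\omega$. We put $(t,f')\le(s,f)$ iff $s\subseteq t$, $f\le f'$, and $t(i)\ge f(i)$ for $|s|\le i<|t|$.

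We use the following facts (see [BJ95, Kun80]).

* **(F1)** $\mathfrak b\le\mathfrak a$ and $\mathfrak b\le\mathfrak d$.
* **(F2)** For uncountable $\theta$, $\mathrm{MA}_{<\theta}$ follows from its restriction to posets of size $<\theta$, and it implies $\mathrm{add}(\mathcal N)\ge\theta$.
* **(F3)** (Bartoszyński; see [BJ95, Thm. 2.3.9].) If $C\subseteq\omega^\omega$ has size $<\mathrm{add}(\mathcal N)$, then there is $\psi\colon\omega\to[\omega]^{<\omega}$ such that $|\psi(n)|\le2^n$ for all $n$ and $c\in^*\psi$ for all $c\in C$.

## 2. FS ITERATIONS WITH SUPPORTS

Two conditions $(s,F)$ and $(t,F')$ of $\mathbb E$ with $s\subseteq t$ are compatible iff $(t,F\cup F')\le(s,F)$. So compatibility in $\mathbb E$ is absolute.

**Lemma 2.1** (Miller). *Let $M\subseteq N$ be transitive models of ZFC. There is a function in $M$ that assigns to each $s\in\omega^{<\omega}$, $m<\omega$ and dense $D\subseteq\mathbb E^M$ in $M$ a finite set $D_{s,m}\subseteq D$, such that every $(s,F)\in\mathbb E^N$ with $|F|=m$ is compatible with a member of $D_{s,m}$.*

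*Proof.* Work in $M$. Give $\omega$ the cofinite topology, so that $(\omega^\omega)^m$ is compact. For $t\supseteq s$, the set
$$U_t=\{\langle f_j:j<m\rangle : f_j(i)\neq t(i)\text{ whenever }j<m\text{ and }|s|\le i<|t|\}$$
is open. By density, the sets $U_t$ with $t\supseteq s$ the stem of a member of $D$ cover the space. Choose a finite $D_{s,m}\subseteq D$ whose stems give a subcover.

Membership in these finitely many $U_t$ depends only on a fixed initial segment of the tuple, and all finite sequences belong to $M$. Hence the same sets cover $(\omega^\omega)^m$ in $N$. $\square$

Fix an uncountable regular cardinal $\kappa$ and a cardinal $\nu\ge\kappa$.

We present an FS iteration of length $\pi$ by non-empty sets $X_\xi\in V$ and $\mathbb P_\xi$-names $\le_\xi$ of ccc preorders on them, for $\xi<\pi$. The iterand is $\mathbb Q_\xi=(X_\xi,\le_\xi)$. A condition in $\mathbb P_\xi$ is a finite function $p$ with $\operatorname{dom}p\subseteq\xi$ and $p(\eta)\in X_\eta$ for $\eta\in\operatorname{dom}p$. We put $q\le p$ iff $\operatorname{dom}p\subseteq\operatorname{dom}q$ and $q{\restriction}\eta\Vdash q(\eta)\le_\eta p(\eta)$ for all $\eta\in\operatorname{dom}p$. This is forcing equivalent to the usual FS iteration, so it is ccc.

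**Definition 2.2.** We define when such an iteration *has supports*, together with sets $X^A_\xi\subseteq X_\xi$ for $A\subseteq\nu$, by recursion on $\xi$. Put
$$\mathbb P^A_\xi=\{p\in\mathbb P_\xi: p(\eta)\in X^A_\eta\text{ for all }\eta\in\operatorname{dom}p\},$$
with the order of $\mathbb P_\xi$. Let $N_\xi$ be the set of nice $\mathbb P_\xi$-names of members of $\omega^\omega$. Let $N^A_\xi$ consist of those that mention only conditions in $\mathbb P^A_\xi$. Each coordinate $\xi$ must be of one of two kinds.

* *Local.* A set $W_\xi\in[\nu]^{<\kappa}$ is given, and $\le_\xi$ is a $\mathbb P^{W_\xi}_\xi$-name. We put $X^A_\xi=X_\xi$ if $W_\xi\subseteq A$, and $X^A_\xi=\emptyset$ otherwise.
* *Full.* Here $X_\xi=\omega^{<\omega}\times[N_\xi]^{<\omega}$, ordered by evaluating the names and comparing in $\mathbb E$. We put $X^A_\xi=\omega^{<\omega}\times[N^A_\xi]^{<\omega}$.

For a $\mathbb P_\pi$-generic $G$, write $V_\xi=V[G\cap\mathbb P_\xi]$ and $V^A_\xi=V[G\cap\mathbb P^A_\xi]$. Let $H_\xi$ be the generic filter added on $\mathbb Q_\xi$, and let $\mathbb Q^A_\xi$ be the suborder of $\mathbb Q_\xi$ on $X^A_\xi$. The index sets $A$ always belong to $V$.

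**Lemma 2.3.** *If $Y\in V$ has size $<\kappa$, then every nice $\mathbb P_\xi$-name of a subset of $Y$ is a $\mathbb P^A_\xi$-name for some $A\in[\nu]^{<\kappa}$.*

*Proof.* The sets $\mathbb P^A_\xi$ increase with $A$. By induction on $\xi$, each condition lies in $\mathbb P^A_\xi$ for some $A\in[\nu]^{<\kappa}$, because it has finite domain and each name in $N_\eta$ mentions countably many conditions. The given name mentions fewer than $\kappa$ conditions, and $\kappa$ is regular. $\square$

In particular, any ccc iterand with $|X_\xi|<\kappa$ is local for a suitable $W_\xi$.

**Lemma 2.4.** *$\mathbb P^A_\xi$ is a complete suborder of $\mathbb P_\xi$. Equivalently, $G\cap\mathbb P^A_\xi$ is always a $\mathbb P^A_\xi$-generic filter over $V$.*

*Proof.* We use induction on $\xi$. The case $\xi=0$ is trivial, and so is the step from $\xi$ to $\xi+1$ when $X^A_\xi=\emptyset$.

Suppose that $X^A_\xi\ne\emptyset$. Then $\mathbb Q^A_\xi\in V^A_\xi$. Indeed, it is $\mathbb Q_\xi$ in the local case, and it is $\mathbb E^{V^A_\xi}$, up to evaluation of names, in the full case. So $\mathbb P^A_{\xi+1}$ is a presentation of $\mathbb P^A_\xi*\dot{\mathbb Q}^A_\xi$. The set $H_\xi\cap X^A_\xi$ is $\mathbb Q^A_\xi$-generic over $V^A_\xi$. This is immediate in the local case and follows from Lemma 2.1 in the full case. Thus $G\cap\mathbb P^A_{\xi+1}$ is generic.

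Let $\beta$ be a limit. Then $G\cap\mathbb P^A_\beta$ is an increasing union of filters, hence a filter. Let $D\subseteq\mathbb P^A_\beta$ be dense, and let $p\in\mathbb P_\xi$ with $\xi<\beta$. The set $\{r{\restriction}\xi:r\in D\}$ is dense in $\mathbb P^A_\xi$, so $r{\restriction}\xi$ is compatible with $p$ for some $r\in D$. Then $r$ is compatible with $p$. Hence $D$ is predense in $\mathbb P_\beta$. $\square$

## 3. PRESERVATION PROPERTIES

Fix an iteration with supports of length $\pi$.

### 3.1. Pointwise bounds

**Lemma 3.1.** *Let $A\subseteq\nu$, $\alpha\le\pi$ and $I\in V$, and let $g\colon I\to\omega$ belong to $V_\alpha$. If $g$ is bounded by a function in $V^A_\pi$, then it is bounded by a function in $V^A_\alpha$.*

*Proof.* Let $\beta\ge\alpha$ be least such that some $h\in V^A_\beta$ bounds $g$. Suppose that $\beta>\alpha$. We find a bound $h'\in V^A_\xi$ with $\alpha\le\xi<\beta$, which is a contradiction.

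*Case 1: $\beta=\xi+1$.* If $X^A_\xi=\emptyset$, take $h'=h$. Otherwise $h$ has a $\mathbb Q^A_\xi$-name $\dot h\in V^A_\xi$ for a function from $I$ to $\omega$, and some $x\in H_\xi$ forces $g\le\dot h$ over $V_\xi$. Define $h'$ in $V^A_\xi$ as follows.

* If $\xi$ is local, then $x\in\mathbb Q^A_\xi$. Let $h'(i)$ be the least value that an extension of $x$ forces for $\dot h(i)$.
* If $\xi$ is full, let $x$ evaluate to $(s,F)$ and put $m=|F|$. Apply Lemma 2.1 to the dense set $D\subseteq\mathbb E^{V^A_\xi}$ of conditions deciding $\dot h(i)$. Let $h'(i)$ be the largest value decided by a member of $D_{s,m}$. This definition uses $s$ and $m$, but not $F$.

In both cases, for each $i$, $x$ is compatible with a condition forcing $\dot h(i)\le h'(i)$. So $g(i)\le h'(i)$.

*Case 2: $\beta$ is a limit.* Take a $\mathbb P_\alpha$-name $\dot g$ and a $\mathbb P^A_\beta$-name $\dot h$ for the two functions, and $p\in G\cap\mathbb P_\beta$ forcing $\dot g\le\dot h$. Choose $\xi\in[\alpha,\beta)$ with $p\in\mathbb P_\xi$. In $V^A_\xi$ define
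$$h'(i)=\min\{k:\text{some }r\in\mathbb P^A_\beta\text{ with }r{\restriction}\xi\in G\cap\mathbb P^A_\xi\text{ forces }\dot h(i)=k\}.$$
The set is non-empty, since some $r\in G\cap\mathbb P^A_\beta$ decides $\dot h(i)$. Given $i$, let $r$ witness the minimum, and take $q\in G\cap\mathbb P_\xi$ that extends $p$ and $r{\restriction}\xi$ and decides $\dot g(i)$. Then $q\cup r{\restriction}[\xi,\beta)$ extends both $q$ and $r$. Hence $g(i)\le h'(i)$. $\square$

**Corollary 3.2.** *Let $\xi$ be local with $W_\xi\not\subseteq A$, and let $I\in V$. If $g\colon I\to\omega$ belongs to $V_{\xi+1}$ and has no bound in $V_\xi$, then it has no bound in $V^A_\pi$.*

*Proof.* Apply Lemma 3.1 with $\alpha=\xi+1$, and note that $V^A_{\xi+1}=V^A_\xi\subseteq V_\xi$. $\square$

### 3.2. Cohen reals in a $\Delta$-system

A *Cohen coordinate* is a coordinate $\xi$ with $\mathbb Q_\xi=(\omega^{<\omega},\supseteq)$. Its generic real is denoted by $c_\xi$.

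**Definition 3.3.** Let $0<\delta\le1$. A set $Y\subseteq X_\xi$ in $V$ is *$\delta$-thick* if $\mathbb P_\xi$ forces the following: for every non-empty finite family $\langle x_k:k\in u\rangle$ in $Y$, there is $v\subseteq u$ with $|v|\ge\delta|u|$ such that $\{x_k:k\in v\}$ has a lower bound. A set is *thick* if it is $\delta$-thick for some $\delta$. Note that $1$-thick means centered.

**Lemma 3.4.** *Let $\theta$ be uncountable and regular, and suppose that each $X_\xi$ is a union of fewer than $\theta$ thick sets. Let $\dot\psi$ be a name of a function from $\omega$ to $\mathcal P(\omega)$. Assume that some condition forces $c_\xi\in^*\dot\psi$ for at least $\theta$ Cohen coordinates $\xi$.*

*Then there are $n<\omega$ and $\delta>0$ such that, for every $m\geq1$, some condition forces $|\dot\psi(n)\cap m|\ge\delta m$. If all the thick sets are centered, we can take $\delta=1$.*

*Proof.* Choose distinct Cohen coordinates $\xi_\alpha$ and conditions $p_\alpha$, for $\alpha<\theta$, such that $\xi_\alpha\in\operatorname{dom}p_\alpha$ and
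$$p_\alpha\Vdash c_{\xi_\alpha}(i)\in\dot\psi(i)\text{ for all }i\ge|p_\alpha(\xi_\alpha)|.$$
After thinning out, we may assume that:

* all the stems $p_\alpha(\xi_\alpha)$ have the same length $n$;
* the domains form a $\Delta$-system whose root $R$ contains no $\xi_\alpha$;
* for each $\eta\in R$, all the $p_\alpha(\eta)$ lie in one $\delta_\eta$-thick set.

Put $\delta=\prod_{\eta\in R}\delta_\eta$. For $k<m$, obtain $q_k$ from $p_k$ by appending $k$ to the stem $p_k(\xi_k)$. Then $q_k\Vdash k\in\dot\psi(n)$. It suffices to find a common extension of at least $\delta m$ of the $q_k$.

Go through the members $\eta$ of $\bigcup_{k<m}\operatorname{dom}q_k$ in increasing order. We maintain a set $u\subseteq m$ and a condition $r\in\mathbb P_\eta$ that extends $q_k{\restriction}\eta$ for all $k\in u$, starting with $u=m$ and $r=\emptyset$.

If $\eta\notin R$, then only one $q_k$ is defined at $\eta$, and we add its value to $r$. If $\eta\in R$, strengthen $r$ in $\mathbb P_\eta$ to decide a set $v\subseteq u$ with $|v|\ge\delta_\eta|u|$ and a lower bound $x\in X_\eta$ of $\{q_k(\eta):k\in v\}$. Then add $(\eta,x)$ to $r$ and replace $u$ by $v$. At the end, $|u|\ge\delta m$. $\square$

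## 4. APPLICATION

The following is [Mej19, Thm. 4.3]. There it is assumed that $\nu^{<\kappa}=\nu$, which implies our hypothesis on $\nu$.

**Theorem 4.1.** *Let $\theta_0\le\theta_1\le\kappa\le\mu$ be uncountable regular cardinals, and let $\nu,\lambda$ be cardinals with $\mu\le\nu\le\lambda$. Suppose that $([\nu]^{<\kappa},\subseteq)$ has a cofinal subset $\mathcal W$ of size $\nu$, and that $\lambda^{<\theta_1}=\lambda$. Then some ccc poset forces $\mathrm{MA}_{<\theta_0}$ and*
$$\mathrm{add}(\mathcal N)=\theta_0,\qquad\mathrm{cov}(\mathcal N)=\theta_1,\qquad\mathfrak b=\mathfrak a=\kappa,$$
$$\mathrm{non}(\mathcal M)=\mathrm{cov}(\mathcal M)=\mu,\qquad\mathfrak d=\nu,\qquad\mathrm{non}(\mathcal N)=\mathfrak c=\lambda.$$

*Proof.* We build an iteration with supports of length $\pi=\nu+\lambda\cdot\mu$ (ordinal operations). The first $\nu$ coordinates are local, as follows.

* **(A)** Coordinate $l<\kappa$ adds a set $a_l\subseteq\omega$. Write $a_F=\bigcup_{j\in F}a_j$. Let $X_l=2^{<\omega}\times[l]^{<\omega}$, and put $(t,F')\le(s,F)$ iff $s\subseteq t$, $F\subseteq F'$, and $t(i)=0$ for all $i\in a_F\cap[|s|,|t|)$. The generic stems form the characteristic function of $a_l$. Put $W_l=l+1$, so that $\mathbb P^{W_l}_l=\mathbb P_l$.
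* **(B)** Coordinate $l\in[\kappa,\nu)$ is a Cohen coordinate with $W_l=\{l\}$.

The interval $[\nu,\pi)$ consists of $\mu$ consecutive *blocks* of order type $\lambda$. The block beginning at $\beta$ contains the following coordinates $\xi$, in any order.

* **(C)** There are $\lambda$ Cohen coordinates, with $W_\xi=\emptyset$.
* **(D)** For each $W\in\mathcal W$ there is a coordinate with $W_\xi=W$ and $X_\xi=\omega^{<\omega}\times N^W_\xi$, ordered as in $\mathbb D^{V^W_\xi}$.
* **(E)** There is one full coordinate.
* **(Q)** For each $0<\chi<\theta_0$ and each nice $\mathbb P_\beta$-name of a binary relation on $\chi$, there is a coordinate with $X_\xi=\chi$. Its order is this relation if the relation is a ccc preorder in $V_\xi$, and is $\chi\times\chi$ otherwise.
* **(R)** For each $0<\chi<\theta_1$ and each nice $\mathbb P_\beta$-name of a *list* $\langle K_{\alpha,n}:\alpha<\chi,\ n<\omega\rangle$, there is a coordinate with $X_\xi=\chi\times\omega$, ordered by inclusion of the sets $K_{\alpha,n}$.

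Here a *list* is a sequence of closed subsets of $2^\omega$, coded by trees, such that $\mathrm{Lb}(K_{\alpha,n})\ge2^{-n}$ and every finite intersection of terms that has positive measure is again a term.

In (A)–(E), the conditions with a given stem form a centered set. In (R), incompatible conditions have null intersection. So all the iterands are ccc. The coordinates (Q) and (R) are local by Lemma 2.3.

By induction, $|\mathbb P_\xi|\le\lambda$. Indeed, $\lambda^{<\theta_1}=\lambda$ then bounds both $|N_\xi|$ and the number of names in (Q) and (R). Thus each block has room for its coordinates, and $\mathfrak c\le\lambda$ holds in $V_\pi$.

Work in $V_\pi$. Since the forcing is ccc and $\operatorname{cf}\pi=\mu$, we have:

$(*)$ If $Y\in V$ has size $<\mu$, then every subset of $Y$ belongs to $V_\beta$ for some $\beta$ at which a block begins. If $|Y|<\kappa$, then by Lemma 2.3 it belongs to $V^W_\beta$ for some such $\beta$ and some $W\in\mathcal W$.

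**Step 1: $\mathrm{non}(\mathcal M)=\mathrm{cov}(\mathcal M)=\mu$.** Take one Cohen real from each block. By $(*)$, these reals form a non-meager set, and no union of fewer than $\mu$ meager sets contains them all. So $\mathrm{non}(\mathcal M)\le\mu\le\mathrm{cov}(\mathcal M)$.

A full coordinate $\xi$ adds a real $e_\xi$ that is eventually different from every member of $\omega^\omega\cap V_\xi$. The reals eventually different from $e_\xi$ form a meager set. By $(*)$, every set of fewer than $\mu$ reals is contained in one of these $\mu$ meager sets. So $\mathrm{cov}(\mathcal M)\le\mu\le\mathrm{non}(\mathcal M)$.

**Step 2: $\mathfrak b\ge\kappa$ and $\mathfrak d\le\nu$.** By $(*)$, any fewer than $\kappa$ members of $\omega^\omega$ lie in some $V^W_\beta$. They are therefore dominated by one of the reals added in (D). There are $\nu$ such reals, because $\mu\le\nu$.

**Step 3: $\mathfrak d\ge\nu$.** If $\nu=\kappa$, this follows from Step 2 and (F1). Suppose that $\nu>\kappa$, and let $D\subseteq\omega^\omega$ have size $<\nu$. Each $f\in D$ lies in $V^{A_f}_\pi$ for some $A_f\in[\nu]^{<\kappa}$. Choose $l\in[\kappa,\nu)$ outside $\bigcup_{f\in D}A_f$.

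The Cohen real $c_l$ has no bound in $V_l$, so by Corollary 3.2 it has no bound in any $V^{A_f}_\pi$. That model contains all finite modifications of $f$. Hence $c_l\not\le^*f$ for every $f\in D$.

**Step 4: $\mathfrak b=\mathfrak a=\kappa$.** By induction on $l<\kappa$ and genericity, $a_l$ is infinite, it is almost disjoint from $a_j$ for $j<l$, and $\omega\smallsetminus a_F$ is infinite for every finite $F\subseteq l+1$. By Step 2 and (F1), it suffices to show that $\{a_l:l<\kappa\}$ is maximal.

Suppose that $x\in[\omega]^{\aleph_0}$ is almost disjoint from all its members. Take $A\in[\nu]^{<\kappa}$ with $x\in V^A_\pi$, and enlarge $A$ so that $A\cap\kappa$ is an ordinal $l<\kappa$. Removing finitely many points from $x$, we may assume that $x\cap a_l=\emptyset$. For $(n,F)\in\omega\times[l]^{<\omega}$ put
$$g(n,F)=\min\bigl(\omega\smallsetminus(n\cup a_F\cup a_l)\bigr),\qquad h(n,F)=\min\bigl(x\smallsetminus(n\cup a_F)\bigr).$$
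Then $g\in V_{l+1}$ and $g\le h$. Also $h\in V^A_\pi$, because $\mathbb P^A_l=\mathbb P_l$.

However, $g$ has no bound $h'\in V_l$. Any $(s,F)\in\mathbb Q_l$ extends to a condition $(t,F)$ with $|t|>h'(|s|,F)$ and $t(i)=1$ for all $i\in[|s|,|t|)\smallsetminus a_F$. This condition forces $g(|s|,F)\ge|t|>h'(|s|,F)$. Since $l\in W_l\smallsetminus A$, we have contradicted Corollary 3.2.

**Step 5: $\mathrm{MA}_{<\theta_0}$ and $\mathrm{cov}(\mathcal N)\ge\theta_1$.** Consider a ccc poset on an ordinal $\chi<\theta_0$ and fewer than $\theta_0$ dense subsets of it. By $(*)$, they all belong to some $V_\beta$. The poset is ccc in every later intermediate model, since it is ccc in $V_\pi$. So a coordinate (Q) adds a filter meeting the dense sets. By (F2), $\mathrm{MA}_{<\theta_0}$ holds and $\mathrm{add}(\mathcal N)\ge\theta_0$.

Now consider null sets $Z_\alpha$ for $\alpha<\chi<\theta_1$. Choose closed sets $C_{\alpha,n}$ disjoint from $Z_\alpha$ with $\mathrm{Lb}(C_{\alpha,n})>1-2^{-n}$. The finite intersections of the $C_{\alpha,n}$ that have positive measure can be arranged in a list, using $2^\omega$ to fill unused places. By $(*)$, this list and the sequence $\langle C_{\alpha,n}\rangle$ belong to some $V_\beta$, so a coordinate (R) forces with the list.

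For each $\alpha$, the terms contained in some $C_{\alpha,n}$ form a dense set. By compactness, the closed sets in the generic filter have a common point. This point lies in no $Z_\alpha$.

**Step 6: $\mathrm{cov}(\mathcal N)\le\theta_1$ and $\mathrm{non}(\mathcal N)=\mathfrak c=\lambda$.** Each $X_\xi$ is a union of fewer than $\theta_1$ centered sets: use stems in (A)–(E), and singletons in (Q) and (R). For $z\in2^\omega$ put $z_n=\sum_{i<n}z(i)2^i<2^n$. For a Cohen coordinate $\xi$, the set
$$S_\xi=\{z\in2^\omega:z_n=c_\xi(n)\text{ for infinitely many }n\}$$
is null by the Borel–Cantelli lemma.

We claim that each $z$ lies outside fewer than $\theta_1$ of the sets $S_\xi$. Indeed, $z\notin S_\xi$ means $c_\xi\in^*\psi$, where $\psi(n)=\omega\smallsetminus\{z_n\}$. If the claim failed, Lemma 3.4 with $\delta=1$ and $m=2^n$ would give a condition forcing $\{0,\dots,2^n-1\}\subseteq\dot\psi(n)$, which is impossible.

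So any $\theta_1$ of the sets $S_\xi$ cover $2^\omega$. Moreover, there are $\lambda$ Cohen coordinates and $\theta_1\le\lambda$ is regular, so every set of fewer than $\lambda$ reals is contained in some $S_\xi$. Thus $\lambda\le\mathrm{non}(\mathcal N)\le\mathfrak c\le\lambda$.

**Step 7: $\mathrm{add}(\mathcal N)\le\theta_0$.** In (R), the set $\chi\times\{n\}$ is $2^{-n}$-thick. To see this, take $m$ terms of measure at least $2^{-n}$. The sum of their characteristic functions has integral at least $2^{-n}m$. So at least $2^{-n}m$ of them have an intersection of positive measure, and this intersection is a term.

Hence each $X_\xi$ is a union of fewer than $\theta_0$ thick sets. By Lemma 3.4 with $m>2^n/\delta$, no $\psi$ with $|\psi(n)|\le2^n$ for all $n$ satisfies $c_\xi\in^*\psi$ for $\theta_0$ Cohen coordinates $\xi$. Now apply (F3). $\square$

## 5. ADDENDUM: HECHLER'S MAD FAMILY

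The other main application of [Mej19] is its Theorem 4.1, which was generalized in [BCM21, Thm. A]. For completeness we give a direct proof. It merges the $\Delta$-system arguments of [Mej19, Sect. 5] and [BCM21] into one, and we claim no new idea for it.

A condition in $\mathbb H_\Omega$ is a matrix $t\colon F_t\times n_t\to2$ with a finite set of *columns* $F_t\subseteq\Omega$ and *height* $n_t<\omega$. We put $t'\le t$ iff $t\subseteq t'$ and each row in $[n_t,n_{t'})$ has at most one $1$ in the columns $F_t$. The generic columns $a_l$, for $l\in\Omega$, form an almost disjoint family. A subset of a poset is *Fréchet-linked* if, for every sequence $\langle p_k:k<\omega\rangle$ in it, some condition forces $p_k\in\dot G$ for infinitely many $k$.

**Lemma 5.1.** *Let $t_k\in\mathbb H_\Omega$, for $k<\omega$, have the same height $n$. Suppose that their sets of columns form a $\Delta$-system with root $F$, and that they all have the same restriction $t$ to $F\times n$. Then $t$ forces $t_k\in\dot G$ for infinitely many $k$. If $l_k\in F_{t_k}\smallsetminus F$ for each $k$, then $t$ forces that infinitely many $k$ satisfy both $t_k\in\dot G$ and $[n,k)\subseteq a_{l_k}\cup a_F$.*

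*Proof.* Given $t'\le t$, take any $k\ge n,n_{t'}$ so large that $F_{t_k}\smallsetminus F$ misses $F_{t'}$. Fill $t'\cup t_k$ with zeros up to height $k$. The result extends both $t'$ and $t_k$. It still does if, in column $l_k$, we put a $1$ in every row of $[n,k)$ in which all the columns of $F$ have $0$. $\square$

**Theorem 5.2.** *Let $\theta$ be uncountable and regular, and let $|\Omega|\ge\theta$. After forcing with $\mathbb H_\Omega$, consider any FS iteration of ccc posets, each having a dense subset that is a union of fewer than $\theta$ Fréchet-linked pieces. In the final extension, $\{a_l:l\in\Omega\}$ is mad.*

*Proof.* Regard $\mathbb H_\Omega$ as coordinate $0$ of an ordinary FS iteration $\mathbb P_\gamma$. By the ccc, the pieces at each coordinate can be indexed by a ground-model ordinal below $\theta$. We use the dense set of conditions $p$ such that, for each $\xi\in\operatorname{dom}p\smallsetminus\{0\}$, $p{\restriction}\xi$ forces $p(\xi)$ into a piece with a definite index.

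Suppose that $p$ forces $\dot x$ to be infinite and almost disjoint from every $a_l$. For $l\in\Omega$, choose $p_l\le p$ such that $l$ is a column of $p_l(0)$ and $p_l\Vdash\dot x\cap a_l\subseteq n_{p_l(0)}$. By the $\Delta$-system lemma and the regularity of $\theta$, there are distinct $l_k$, for $k<\omega$, such that:

* the domains of the $p_{l_k}$ form a $\Delta$-system with root $R$;
* the indices agree on $R\smallsetminus\{0\}$;
* the matrices $t_k=p_{l_k}(0)$ and the columns $l_k$ are as in Lemma 5.1.

Let $K_\xi$ be the set of $k$ such that $p_{l_k}{\restriction}\xi\in\dot G$ and $[n,k)\subseteq a_{l_k}\cup a_F$. By Lemma 5.1, some condition in $\mathbb P_1$ forces $K_1$ to be infinite.

Suppose that $\xi\in R$ and $q\in\mathbb P_{\xi+1}$ forces $K_{\xi+1}$ to be infinite. Let $\eta$ be the next member of $R\cup\{\gamma\}$. Then $q$ forces $K_\eta$ to be infinite. Indeed, given $q'\le q$ in $\mathbb P_\eta$, strengthen $q'{\restriction}(\xi+1)$ to put into $K_{\xi+1}$ an arbitrarily large $k$ such that $\operatorname{dom}p_{l_k}\cap(\xi,\eta)$ misses $\operatorname{dom}q'$, and then add $p_{l_k}{\restriction}(\xi,\eta)$. If $\eta\in R$, the conditions $p_{l_k}(\eta)$ for $k\in K_\eta$ lie in one Fréchet-linked piece. So a suitable value at $\eta$ extends $q$ to a condition forcing $K_{\eta+1}$ to be infinite.

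After finitely many steps, we have a condition forcing $K_\gamma$ to be infinite. It forces $p\in\dot G$, and $\dot x\cap[n,k)\subseteq a_F$ for all $k\in K_\gamma$. So it forces $\dot x\subseteq^*a_F$, a contradiction. $\square$

This covers all four types of iterands in [Mej19, Thm. 4.1]. Suslin $\sigma$-Fréchet-linked posets qualify by definition, and ccc posets of size $<\theta$ are covered by their singletons. In a random algebra, the conditions of measure at least $1/n$ are Fréchet-linked, as witnessed by the limit superior of the sequence. In $\mathbb H_\Gamma$, the matrices of given dimensions are Fréchet-linked, because every sequence of them has a subsequence as in Lemma 5.1.
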